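\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.8in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\Cc}{\mathcal C}\newcommand{\Lc}{\mathcal L}\newcommand{\M}{\mathbf M}
\newcommand{\eps}{\varepsilon}\renewcommand{\d}{\mathrm d}\newcommand{\kk}{\mathsf k}
\newcommand{\lr}{\longleftrightarrow}
\DeclareMathOperator{\CR}{CR}
\numberwithin{equation}{section}
\title{Sharp asymptotics of the crossing probability\\ in the Brownian loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
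\maketitle

\begin{abstract}
Consider a planar Brownian loop soup of intensity $\theta\in(0,1/2]$. We prove that the probability that a macroscopic cluster reaches a disc of radius $r$ is asymptotic to a constant times $|\log r|^{\theta-1}$, as conjectured by Jego, Lupu and Qian. This was known up to multiplicative constants. The result holds in every bounded domain and for every non-polar target. In the disc we identify the constant, compute the second term, and obtain asymptotics that are uniform in both radii of the annulus. These results follow from an exact formula for the law of the ratio of the conformal radii of the outer and inner boundaries of a cluster.
\end{abstract}

\section{Introduction}

Let $D\subset\C$ be a bounded domain, with heat kernel $p_D$ and Brownian bridge laws $\P_D^{t,z,z}$. The Brownian loop soup $\Lc_D$ of Lawler and Werner \cite{LW} is the Poisson point process of intensity $\theta\mu_D$, where
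\[
\mu_D=\int_D\d z\int_0^\infty\frac{\d t}{t}\,p_D(t,z,z)\,\P_D^{t,z,z}.
\]
Two loops are in the same cluster if a finite chain of intersecting loops joins them. Sheffield and Werner \cite{SW} showed that there is a single cluster when $\theta>1/2$. When $\theta\le1/2$ and $D$ is simply connected, the outer boundaries of the outermost clusters form a CLE$_\kappa$, where $\kappa\in(8/3,4]$ is given by
\[
2\theta=(6-\kappa)(3\kappa-8)/(2\kappa).
\]
We fix $\theta\in(0,1/2]$ throughout.

Jego, Lupu and Qian \cite[Theorem 1.2]{JLQ} proved that, for fixed $R\in(0,1)$, a cluster of $\Lc_\D$ crosses $R\D\setminus r\D$ with probability $|\log r|^{\theta-1+o(1)}$ as $r\to0$. They conjectured that this probability is asymptotic to a constant times $|\log r|^{\theta-1}$, and proved it for $\theta=1/2$ using the Gaussian free field. Recently Enguehard \cite{Eng} and Cai and Gao \cite{CG} bounded the probability between two multiples of $|\log r|^{\theta-1}$. Both papers leave the existence of the limit open. The purpose of this paper is to prove the conjecture for all $\theta\in(0,1/2]$ and to determine the constant.

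\subsection{Main results}

\begin{notation}
We write $A\lr B$ if some cluster of $\Lc_\D$ meets both $A$ and $B$. The filling $F(\Cc)$ of a cluster $\Cc$ is the complement of the unbounded component of $\C\setminus\overline\Cc$, and $\Cc$ surrounds $0$ if $0\in F(\Cc)$. We set
\[
\delta=1-\frac\kappa4,\qquad P(t)=\prod_{n\ge1}(1-e^{-2nt}),\qquad Z(t)=t^{-\theta}P(t)^{1-2\theta}.
\]
When $\delta=0$, the ratio $\sin(\pi\delta)/\delta$ stands for $\pi$.
\end{notation}

\begin{theorem}\label{T:main}
Let $U\subsetneq\D$ be a simply connected domain containing $0$. Let $\Sigma(U)$ be the expected number of clusters of $\Lc_\D$ that surround $0$ and are not contained in $U$. Then $0<\Sigma(U)<\infty$ and, as $r\to0$,
\[
\P(\partial U\lr r\partial\D)=C_\theta\,\Sigma(U)\,|\log r|^{\theta-1}\Big(1-\beta_\theta|\log r|^{\theta-1}+O\big(|\log r|^{-1}\big)\Big),
\]
where
\[
C_\theta=\sqrt{\frac\kappa2}\,\frac{\sin(\pi\theta)}{\pi^\theta\cos(4\pi\delta/\kappa)}\,\frac{\sin(\pi\delta)}{\delta},
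\qquad
\beta_\theta=\frac{(1-2\theta)\Gamma(\theta)}{\Gamma(1-\theta)\Gamma(2\theta)}\int_0^\infty\big(t^{-\theta}-Z(t)\big)\,\d t .
\]
\end{theorem}

The conjecture is the case $U=R\D$. The value $C_{1/2}=\sqrt{2\pi}$ agrees with the proof of \cite[Lemma 2.6]{JLQ}. The coefficient $\beta_\theta$ vanishes at $\theta=1/2$ and is positive otherwise, so the second term has order exactly $|\log r|^{2\theta-2}$ when $\theta<1/2$. We do not have a closed formula for $\Sigma(R\D)$, but the proof gives
\begin{equation}\label{E:Sigma}
\frac{\sin(\pi\theta)}\pi\int_0^{|\log R|}Z(t)\,\d t\le C_\theta\Sigma(R\D)\le\frac{\sin(\pi\theta)}\pi\int_0^{|\log(R/4)|}Z(t)\,\d t.
\end{equation}

The crossing probability for $r=R^s$, with $s>1$ fixed and $R\to0$, converges by \cite[Theorem 1.3]{JLQ} to
\[
f_\infty(s)=\frac{\sin(\pi\theta)}\pi\int_0^{1/s}u^{-\theta}(1-u)^{\theta-1}\,\d u.
\]
Our next result shows that this function gives the correct asymptotics with no restriction on $r$.

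\begin{theorem}\label{T:uniform}
As $R\to0$,
\[
\frac{\P(R\partial\D\lr r\partial\D)}{f_\infty(\log r/\log R)}\longrightarrow1\qquad\text{uniformly in }r\in(0,R).
\]
For each $s>1$, the ratio is $1+O(|\log R|^{\theta-1})$ uniformly in $r\le R^s$.
\end{theorem}

Following \cite{JLQ}, a set is called polar if almost surely it meets the closure of no cluster.

\begin{theorem}\label{T:general}
Let $D$ be a bounded domain containing $0$ and let $A\subset D\setminus\{0\}$ be a closed set. There is a finite constant $C_{D,A}$, positive if and only if $A$ is not polar, such that
\[
\P\big(\exists\text{ a cluster }\Cc\text{ of }\Lc_D:\ \overline\Cc\cap A\ne\varnothing,\ \Cc\cap r\D\ne\varnothing\big)=C_{D,A}|\log r|^{\theta-1}+O\big(|\log r|^{-1}\big).
\]
\end{theorem}

\paragraph*{Related works}
Enguehard \cite{Eng} obtains his bounds by comparison with random coverings of the half-line. The work of Cai and Gao \cite{CG} is the closest to ours. They relate the crossing probability to the Malliavin--Kontsevich--Suhov (MKS) loop measure, and observe that \emph{if} the limit exists, then it is a multiple of the MKS mass of the loops that leave $U$ \cite[Remark 1.6]{CG}. Our leading term has that form. They also report that Cai, Liu, Qian, Sun and Wu obtained the up-to-constants bounds by another method \cite[Remark 1.7]{CG}. The crossing probability is the normalisation used in \cite{JLQb} to construct the Minkowski content of the clusters. By Theorem \ref{T:main}, the gauge there can be taken to be $r^2|\log r|^{1-\theta}$.

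\subsection{Outline of the proof and further results}

Let $\Cc$ be a cluster of $\Lc_\D$ surrounding $0$. Write $F=F(\Cc)$ and let $O$ be the component of $0$ in $\C\setminus\overline\Cc$. Define $t=t(F)$ by requiring $\D\setminus F$ to be conformally equivalent to $\mathbb A_t=\{e^{-t}<|z|<1\}$. With $\CR$ the conformal radius seen from $0$, set
\[
\ell=-\log\CR(\operatorname{int}F),\qquad X=\log\frac{\CR(\operatorname{int}F)}{\CR(O)},
\]
with $X=\infty$ if $0\in\overline\Cc$. We call $X$ the thickness of $\Cc$. On the logarithmic scale the cluster occupies the interval $[\ell,\ell+X)$. These intervals form a renewal structure, and a long crossing comes from one large value of $X$.

At $\theta=1/2$, the free field gives the law of $X$, and \cite[Lemma 2.6]{JLQ} deduces the asymptotics from it. For general $\theta$ we compute the renewal measure first and recover the law of $X$ from it. Let
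\[
\nu=\E\sum_{\Cc\text{ surrounds }0}\delta_{F(\Cc)}.
\]
Let $q(t)$ be the probability that no cluster of $\Lc_{\mathbb A_t}$ has a closure separating the two boundary circles. Put
\begin{gather*}
\lambda_0=\frac{1-2\theta}{12}=\frac{2\delta^2}\kappa,\qquad \sigma=\sqrt{2(\lambda-\lambda_0)/\kappa},\qquad \kk=\frac{\sin(\pi\theta)}{\pi C_\theta},\\
S(\lambda)=\frac{\cos(4\pi\delta/\kappa)}{\cosh(2\pi\sigma)},\qquad
T(\lambda)=\frac{\sin(\pi\delta)}{\pi\delta}\,\frac{\pi\kappa\sigma/2}{\sinh(\pi\kappa\sigma/2)}.
\end{gather*}
Both $S$ and $T$ are meromorphic in $\lambda$ and equal to $1$ at $\lambda=0$.

\begin{theorem}\label{T:nu}
We have $\nu(t\in\d t,\ \ell-t\in\d s)=\kk Z(t)\,\d t\,\rho(\d s)$, where $\rho$ is the probability measure on $[0,\infty)$ with Laplace transform $T$. Moreover, for all $t>0$,
\begin{equation}\label{E:q}
q(t)=P(\pi^2/t)^{2\theta-1}\sum_{k\in\Z}(-1)^k\exp\Big(-\frac{8\pi^2k(k+\delta)}{\kappa t}\Big).
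\end{equation}
\end{theorem}

\begin{theorem}\label{T:X}
The thickness of the outermost cluster surrounding $0$ satisfies, for all $\lambda>0$,
\[
\E[e^{-\lambda X}]=\frac1{S(\lambda)}-\frac1{\kk\,T(\lambda)\int_0^\infty Z(t)e^{-\lambda t}\,\d t}.
\]
\end{theorem}

At $\theta=1/2$ the last expression is $e^{-\pi\sqrt{2\lambda}}$, which is the known answer. At the other end, $\theta=0$ and $\kappa=8/3$, the right side of \eqref{E:q} equals $1$ by Euler's pentagonal theorem.

The main step is to show that the density of $t$ under $\nu$ is proportional to $Z$ (Section \ref{S:joint}). Conformal restriction gives an integration by parts formula for $\nu$. Applied to an observable built from a Jacobi theta function, it yields a differential equation with constant coefficients, which determines the law. To identify $\kk$, $\rho$ and $q$, we then use the known laws of $\ell$ and $t$ for a CLE loop \cite{SSW,ARS,ALS}. The crossing estimates are deduced in Section \ref{S:arm}.

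Several of these ideas have precedents. The restriction rule for $\nu$ is the defining property of MKS measures, whose link with loop soups appears in \cite{KW,CG}. Its infinitesimal form is used in \cite{BJ,GQW}. The cancellations in Lemma \ref{L:ibp} are those behind the restriction martingales of \cite{LSW}, and theta functions solve the related equations for annulus SLE \cite{Zhan2}. The probability $q$ was studied in \cite{SWW}. Up to a power of the Dedekind function, \eqref{E:q} is Cardy's $O(n)$ annulus partition function \cite{Cardy} with non-contractible loops forbidden. That partition function is related to CLE in \cite{ARS} and to the SLE loop measure in \cite{JSW}. The independence of $t$ and $\ell-t$ for a CLE loop is contained in \cite{ARS}. Thus Theorem \ref{T:nu} is close in content to those works, and our derivation of $Z$ does not use them.

\section{Preliminaries}

The letters $c,C$ denote positive constants that may change from line to line.

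\subsection{Known results}

Besides the conformal invariance of the loop soup, we use the following facts.
\begin{itemize}
\item[(K1)] \cite{SW} Almost surely, every cluster of $\Lc_\D$ lies in the filling of an outermost cluster. These fillings are disjoint closed Jordan domains contained in $\D$, and their boundaries form a CLE$_\kappa$. One of them, $F(\Cc_1)$, has $0$ in its interior.
\item[(K2)] \cite[Theorem 1]{QW} The image of the loops in $F(\Cc_1)$ under the uniformising map of $\operatorname{int}F(\Cc_1)$, normalised at $0$, is independent of $F(\Cc_1)$. In particular $X(\Cc_1)$ is independent of $F(\Cc_1)$.
\item[(K3)] For the CLE$_\kappa$ loop $\partial F(\Cc_1)$ and $\lambda\ge0$, we have $\E[e^{-\lambda\ell}]=S(\lambda)$ \cite{SSW} and $\E[e^{-\lambda t}]=S(\lambda)/T(\lambda)$ (\cite[Theorem 1.7]{ARS}, where $t=2\pi\,\mathrm{Mod}$; see \cite{ALS} for $\kappa=4$).
\item[(K4)] \cite[Lemmas 2.5 and 2.2]{JLQ} For $r<R$, some loop of $\Lc_{R\D}$ separates $r\overline\D$ from $R\partial\D$ with probability at least $1-C(r/R)^c$. If $D\supset\D$ is bounded and $r\le1/2$, the loops that meet $r\overline\D$ and leave $\D$ have $\mu_D$-mass at most $C(D)/|\log r|$.
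\item[(K5)] \cite[Corollary 1.6]{JLQ} If $A$ is not polar, the probability in Theorem \ref{T:general} is $|\log r|^{\theta-1+o(1)}$.
\end{itemize}
By (K1), clusters are relatively compact in any bounded simply connected domain. The same holds in an annulus: apply (K1) to $\Lc_{\mathbb A_t}\subset\Lc_\D$, and use the inversion that exchanges the two boundary circles.

\subsection{Conditioning on a cluster}

\begin{lemma}\label{L:contact}
If $K$ is a connected set with more than one point, then $\mu_D$-almost every loop that meets $\overline K$ also meets $K$.
\end{lemma}

\begin{proof}
Just after its first visit to $\overline K$, at a point $z$, a Brownian path disconnects $z$ from infinity within arbitrarily small discs around $z$. It therefore meets $K$. A Brownian bridge is absolutely continuous with respect to Brownian motion away from its final time, so the same holds for loops.
\end{proof}

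Define a measure on configurations with a marked cluster by
\[
\M[G]=\E\sum_{\Cc\text{ surrounds }0}G(\Lc_\D,\Cc).
\]
The law of $\Cc$ under $\M$ is $\sigma$-finite, because the expected number of loops of diameter at least $1/n$ is finite. The law of $F(\Cc)$ under $\M$ is $\nu$.

\begin{lemma}\label{L:palm}
Under $\M$ and given $\Cc$, the other loops form a loop soup in $\D\setminus\overline\Cc$.
\end{lemma}

\begin{proof}
The clusters of $\Lc_\D\cup\{\wp\}$ that do not contain $\wp$ are the clusters of $\Lc_\D$ that do not meet $\wp$. Mecke's formula and Lemma \ref{L:contact} therefore give, for $G\ge0$,
\[
\M\Big[\sum_{\wp\in\Lc_\D\setminus\Cc}G(\Cc,\Lc_\D\setminus\Cc,\wp)\Big]
=\M\Big[\theta\int G\big(\Cc,(\Lc_\D\setminus\Cc)\cup\{\wp\},\wp\big)\,\mu_{\D\setminus\overline\Cc}(\d\wp)\Big].
\]
So, given $\Cc$, the process $\Lc_\D\setminus\Cc$ satisfies the Mecke equation with intensity $\theta\mu_{\D\setminus\overline\Cc}$. This equation characterises the Poisson process \cite[Theorem 4.1]{LP}.
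\end{proof}

\begin{corollary}\label{C:palm}
\begin{enumerate}
\item The law of $\Cc_1$ is $q(t)\,\M(\d\Cc)$.
\item The function $q$ is non-increasing and $q(t)\ge e^{-t}$. Hence $\int e^{-t}\,\d\nu\le1$.
\item $\M(F\in\d F,\ X\in\d x)=\nu(\d F)\,\P(X(\Cc_1)\in\d x)$.
\item Almost surely, the intervals $[\ell,\ell+X)$ of distinct clusters surrounding $0$ are disjoint.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{L:palm}, any other cluster is relatively compact in a component of $\D\setminus\overline\Cc$. If it surrounds $0$, then either its filling lies in $O$, or it lies in $\D\setminus F$ and separates $F$ from $\partial\D$. This gives (4). Moreover, $\Cc=\Cc_1$ exactly when there is no cluster of the second kind. Given $\Cc$, this has probability $q(t)$, which proves (1).

The monotonicity of $q$ is clear. A separating cluster of $\Lc_{\mathbb A_t}\subset\Lc_\D$ forces $F(\Cc_1)\supset e^{-t}\overline\D$, so $q(t)\ge\P(\ell(\Cc_1)>t)$. The product formula for $\cosh$ gives
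\[
S(\lambda)=\prod_{n\ge1}(1+\lambda/\lambda_n)^{-1},\qquad \lambda_n=\tfrac\kappa8\big(n-\tfrac12\big)^2-\lambda_0.
\]
Thus $\ell(\Cc_1)$ dominates an exponential variable of rate $\lambda_1\in(0,1)$. Together with (1), this proves (2). Finally, (3) follows from (1) and (K2), since $q(t)$ is a positive function of $F$.
\end{proof}

In particular, $\nu$-almost every $F$ is a closed Jordan domain with $0$ in its interior. For a simply connected domain $U\subset\D$ containing $0$, define $\nu_U$ from $\Lc_U$ as $\nu$ was defined from $\Lc_\D$. Set $\Lambda(F,U)=\mu_\D(\wp\cap F\ne\varnothing,\ \wp\not\subset U)$.

\begin{lemma}\label{L:restriction}
We have $\mathbf 1_{\{F\subset U\}}\,\nu(\d F)=e^{-\theta\Lambda(F,U)}\,\nu_U(\d F)$.
\end{lemma}

\begin{proof}
The clusters of $\Lc_\D$ with filling in $U$ are the clusters of $\Lc_U$ that are met by no loop of the independent process $\Lc_\D\setminus\Lc_U$. Such a loop meets $F(\Cc)$ if and only if it meets $\overline\Cc$. We conclude by Lemma \ref{L:contact}.
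\end{proof}

\subsection{Uniformising the complement of a cluster}

Let $\Psi:\D\setminus F\to\mathbb A_t$ be a conformal map preserving $\partial\D$. Define its lift $\psi$ by $\Psi(e^{iz})=e^{i\psi(z)}$. On $\R$, the map $\psi$ is analytic and increasing, and $\psi(x+2\pi)=\psi(x)+2\pi$. It is unique up to an additive constant. We call a quantity \emph{tame} if it is bounded by $Ce^{C/t}$, uniformly in $F$ and in its real arguments.

\begin{lemma}\label{L:tame}
Let $r_F=\max_{z\in F}|z|$. Then $\ell\ge t$, $e^{-t}\le r_F<4e^{-t}$ and $1-r_F^2\ge e^{-\pi^2/(2t)}$. The functions $\psi'$, $1/\psi'$, $\psi''$ and $\psi'''$ are tame.
\end{lemma}

\begin{proof}
The bounds $\ell\ge t$ and $e^{-t}\le r_F$ follow from the superadditivity and monotonicity of the modulus. Gr\"otzsch's theorem gives $t\le m(r_F)$, where the modulus $m(r)$ of $\D\setminus[0,r]$ satisfies \cite[Chapter II]{LV}
\[
\log(1/r)<m(r)<\log(4/r),\qquad m(r)\,m\big(\sqrt{1-r^2}\big)=\pi^2/4.
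\]
This proves the other two bounds. Next, $-\log|\Psi|$ is the Green potential in $\D$ of a probability measure on $F$. So $\psi'(x)$ is an average over $w\in F$ of $(1-|w|^2)/|e^{ix}-w|^2$. The four functions are therefore at most $C(1-r_F)^{-3}$.
\end{proof}

We shall need the functions
\begin{gather*}
\Theta_t(u)=\sin\frac u2\,\prod_{n\ge1}\Big(1+\frac{\sin^2(u/2)}{\sinh^2(nt)}\Big),\qquad \omega(t)=2\frac{P'(t)}{P(t)}-\frac16,\\
\zeta_t(u)=2\frac{\Theta_t'(u)}{\Theta_t(u)}=\cot\frac u2+4\sum_{n\ge1}\frac{\sin(nu)}{e^{2nt}-1}=\frac2u+\omega(t)u+O(u^3),
\end{gather*}
with $\Theta_\infty(u)=\sin(u/2)$ and $\zeta_\infty(u)=\cot(u/2)$. By Jacobi's triple product identity,
\[
e^{-t/4}P(t)^3\,\Theta_t(u)=\sum_{n\ge0}(-1)^ne^{-(n+1/2)^2t}\sin\big((n+\tfrac12)u\big).
\]
The right side solves $\partial_t=\partial_u^2$. Hence
\begin{equation}\label{E:heat}
\partial_t\Theta_t=\Theta_t''-\tfrac32\,\omega(t)\,\Theta_t.
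\end{equation}

Fix $x\in\R$. Let $\phi_\eps:U_\eps\to\D$ be the radial Loewner flow with constant driving point $e^{ix}$. Thus $U_\eps$ is $\D$ minus a radial slit, $\phi_\eps(0)=0$ and $\phi'_\eps(0)=e^\eps$. A dot denotes the derivative at $\eps=0$ of a quantity evaluated at $\phi_\eps(F)$. We abbreviate $\psi_j=\psi^{(j)}(x)$.

\begin{lemma}\label{L:variation}
We have $\dot\ell=-1$ and $\dot t=-\psi_1^2$. For a suitable choice of additive constants,
\begin{gather}
\dot\psi(z)=\psi_1^2\,\zeta_t\big(\psi(z)-\psi(x)\big)-\psi'(z)\,\zeta_\infty(z-x),\label{E:dot}\\
\dot\psi(x)=-3\psi_2,\qquad \frac{\dot\psi'(x)}{\psi_1}=\frac{\psi_2^2}{2\psi_1^2}-\frac{4\psi_3}{3\psi_1}+\frac16+\omega(t)\psi_1^2.\label{E:dotx}
\end{gather}
If $F\subset U_\eps$, then $\Lambda(F,U_\eps)=\int_0^\eps b(\phi_s(F))\,\d s$, where
\begin{equation}\label{E:b}
b(F)=\frac16-\frac{\psi_3}{3\psi_1}+\frac{\psi_2^2}{2\psi_1^2}+\psi_1^2\Big(\omega(t)+\frac1t\Big).
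\end{equation}
\end{lemma}

\begin{proof}
The first identity is immediate. In lifted coordinates, $\phi_\eps$ is the flow of the vector field $\zeta_\infty(\cdot-x)$. The map $\psi$ multiplies the half-plane capacity of a small slit at $x$ by $\psi_1^2$, to first order. The annulus Loewner equation \cite{Zhan1}, whose vector field is $\zeta_t$, then gives $\dot t$ and \eqref{E:dot}. Expanding \eqref{E:dot} at $z=x$ gives \eqref{E:dotx}.

Decompose each loop at the first point of the slit that it touches \cite{LW}. This gives the integral formula for $\Lambda$, where $b(F)$ is the mass of the Brownian bubbles at $e^{ix}$ that hit $F$:
\[
b(F)=2\pi\lim_{y\to x}\big(H_\D-H_{\D\setminus F}\big)(e^{ix},e^{iy}).
\]
Here $H$ is the boundary Poisson kernel, normalised by $2\pi H_\D(1,e^{iu})=-\zeta_\infty'(u)$. Separation of variables gives $2\pi H_{\mathbb A_t}(1,e^{iu})=-\zeta_t'(u)-1/t$. Formula \eqref{E:b} follows from the conformal covariance of $H$ and from
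\[
\frac{\psi'(x)\psi'(y)}{(\psi(x)-\psi(y))^2}-\frac1{(x-y)^2}\xrightarrow[y\to x]{}\frac{\psi_3}{6\psi_1}-\frac{\psi_2^2}{4\psi_1^2}.\qedhere
\]
\end{proof}

\section{Modulus, conformal radius and thickness of a cluster}\label{S:joint}

The core of this section is the following weak form of Theorem \ref{T:nu}.

\begin{proposition}\label{P:product}
There are $\kk'\in(0,\infty)$ and a probability measure $\rho$ on $[0,\infty)$ such that
\[
\nu(t\in\d t,\ \ell-t\in\d s)=\kk'Z(t)\,\d t\,\rho(\d s).
\]
\end{proposition}

\subsection{Integration by parts}

Fix $\lambda\ge2$ and set
\[
h_1=\frac3\kappa-\frac12,\qquad h_2=\frac12-\frac1\kappa.
\]
Then $h_1+h_2=2/\kappa$ and $2\theta=(3\kappa-8)h_1$. For a smooth function $f(t,u)$ on $(0,\infty)\times(0,2\pi)$ and for $0<x-y<2\pi$, define
\[
\Phi_f(F;x,y)=e^{-\lambda\ell}\,\psi'(x)^{h_1}\,\psi'(y)^{h_2}\,f\big(t,\psi(x)-\psi(y)\big).
\]
Introduce the operators
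\[
\mathcal B_t=\frac\kappa2\partial_u^2+\zeta_t(u)\,\partial_u+h_2\,\zeta_t'(u),\qquad
\mathcal A=-\partial_t+\mathcal B_t+(h_1+\theta)\,\omega(t)+\frac\theta t.
\]

\begin{lemma}\label{L:ibp}
Suppose that $f$ vanishes for $t$ outside a compact interval $[t_1,t_2]\subset(0,\infty)$. Then $\int\Phi_f\,\d\nu$ is a function $n_f$ of $x-y$, and
\[
\Big(\mathcal B_\infty-\lambda-\frac{h_1+\theta}6\Big)n_f(x-y)=\int\psi'(x)^2\,\Phi_{\mathcal Af}\,\d\nu.
\]
\end{lemma}

\begin{proof}
The first claim is rotation invariance. By conformal invariance and Lemma \ref{L:restriction},
\[
\int\Phi_f(F)\,\nu(\d F)=\int_{\{F\subset U_\eps\}}e^{\theta\Lambda(F,U_\eps)}\,\Phi_f(\phi_\eps(F))\,\nu(\d F).
\]
By Lemmas \ref{L:tame} and \ref{L:variation}, for small $\eps$ only sets with $t(F)\in[t_1,t_2+1]$ contribute. They all lie in $U_\eps$, and on them the integrand has a bounded $\eps$-derivative. Their total $\nu$-mass is finite by Corollary \ref{C:palm}. We may therefore differentiate, and we get
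\begin{equation}\label{E:ward}
\int\big(\dot\Phi_f+\theta b\,\Phi_f\big)\,\d\nu=0.
\end{equation}

Let $\mathcal D=\frac\kappa2\partial_x^2+\zeta_\infty(y-x)\partial_y+h_2\zeta_\infty'(y-x)$. It acts as $\mathcal B_\infty$ on functions of $x-y$. Write $u=\psi(x)-\psi(y)$. Equation \eqref{E:dot} at $z=y$, and its derivative in $y$, read
\begin{gather*}
\dot\psi(y)+\zeta_\infty(y-x)\psi'(y)=-\psi_1^2\,\zeta_t(u),\\
\dot\psi'(y)+\zeta_\infty(y-x)\psi''(y)+\zeta_\infty'(y-x)\psi'(y)=\psi_1^2\,\psi'(y)\,\zeta_t'(u).
\end{gather*}
Together with \eqref{E:dotx} and \eqref{E:b}, they give
\begin{align*}
\frac{\dot\Phi_f+\theta b\,\Phi_f+\mathcal D\Phi_f}{e^{-\lambda\ell}\psi'(x)^{h_1}\psi'(y)^{h_2}}
&=\Big(\lambda+\frac{h_1+\theta}6\Big)f+\psi_1^2\,\mathcal Af+\Big[\frac\kappa2(2h_1+1)-3\Big]\psi_2\,\partial_uf\\
&\quad+\Big[h_1\Big(\frac\kappa2-\frac43\Big)-\frac\theta3\Big]\frac{\psi_3}{\psi_1}f
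+\Big[\frac{h_1}2+\frac\kappa2h_1(h_1-1)+\frac\theta2\Big]\frac{\psi_2^2}{\psi_1^2}f.
\end{align*}
The three square brackets vanish. Integrating against $\nu$ and using \eqref{E:ward} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{P:product}}

\paragraph{A solution of $\mathcal Af=0$.}
Since $\zeta_t=2\Theta_t'/\Theta_t$, we have for every $t\in(0,\infty]$
\begin{equation}\label{E:conj}
\mathcal B_t\big(\Theta_t^{-2/\kappa}V\big)=\Theta_t^{-2/\kappa}\Big(\frac\kappa2V''-\frac2\kappa\frac{\Theta_t''}{\Theta_t}V\Big).
\end{equation}
Combining this with \eqref{E:heat} and $h_1-3/\kappa=-1/2$, we find
\[
\mathcal A\big(\Theta_t^{-2/\kappa}V\big)=\Theta_t^{-2/\kappa}\Big(-\partial_tV+\frac\kappa2V''+\Big[\Big(\theta-\frac12\Big)\omega(t)+\frac\theta t\Big]V\Big).
\]
The square bracket is the logarithmic derivative of $e^{\lambda_0t}/Z(t)$. Let $p_t(u)=(2\pi\kappa t)^{-1/2}e^{-u^2/(2\kappa t)}$. It follows that, for each $a$,
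\[
f_a(t,u)=\Theta_t(u)^{-2/\kappa}\,\frac{e^{\lambda_0t}}{Z(t)}\,p_t(a+u)\qquad\text{satisfies}\qquad\mathcal Af_a=0.
\]

\paragraph{The differential equation.}
Define
\[
N(x,y)=\psi'(x)^{h_1}\psi'(y)^{h_2}\Big(\frac{\sin((x-y)/2)}{\Theta_t(\psi(x)-\psi(y))}\Big)^{2/\kappa}.
\]
This function extends smoothly to $\R^2$ and is $2\pi$-periodic in $x$. Since $h_1+h_2=2/\kappa$,
\begin{equation}\label{E:diag}
N(y,y)=1,\qquad\partial_xN(y,y)=\Big(h_1-\frac1\kappa\Big)\frac{\psi''(y)}{\psi'(y)}.
\end{equation}
For $v\in[0,2\pi]$ and any $y$, set
\begin{align*}
g_a(v)&=\int\frac{e^{-\lambda\ell+\lambda_0t}}{Z(t)}\,N(y+v,y)\,p_t\big(a+\psi(y+v)-\psi(y)\big)\,\d\nu,\\
G(a)&=\int\frac{e^{-\lambda\ell+\lambda_0t}}{Z(t)}\,p_t(a)\,\d\nu.
\end{align*}
Thus $g_a(v)=\sin(v/2)^{2/\kappa}n_{f_a}(v)$ on $(0,2\pi)$.

We check that these integrals converge when $a$ is large. For $|x-y|\le\pi$, write $\psi(x)-\psi(y)$ as $x-y$ times an average of $\psi'$, and note that $|\psi(x)-\psi(y)|\le2\pi-\pi\min\psi'$. Lemma \ref{L:tame} then shows that the ratio
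\[
\sin\frac{x-y}2\Big/\sin\frac{\psi(x)-\psi(y)}2,
\]
its inverse and its first two derivatives are tame. The infinite product in $\Theta_t$ is at least $1$, and its first two logarithmic derivatives are $O(1+t^{-3})$. So $N$ and its first two derivatives are tame. Also $1/Z(t)\le(1+t)e^{\pi^2/(12t)}$. Finally, for $a\ge1$ and $u\ge0$, the function $p_t(a+u)$ and its first two derivatives are at most $Ce^{-a^2/(4\kappa t)}$.

Recall that $\ell\ge t$ and $\lambda\ge2$. We deduce that there is $a_0$ with the following property. For $a\ge a_0$, the integrands above and their first two derivatives are at most $Ce^{-t}$, uniformly in $a$, and this remains true after multiplication by $\psi'(x)^2/t$. The bound $Ce^{-t}$ is $\nu$-integrable by Corollary \ref{C:palm}. In particular $g_a\in C^2[0,2\pi]$, and $G$ and $G'$ are bounded on $[a_0,\infty)$.

Let $\chi_m$ be smooth cut-off functions supported in $[1/m,2m]$, equal to $1$ on $[2/m,m]$, with $|\chi_m'(t)|\le C/t$. Apply Lemma \ref{L:ibp} to $\chi_m(t)f_a$, for which $\mathcal A(\chi_mf_a)=-\chi_m'f_a$. Letting $m\to\infty$, dominated convergence gives
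\[
\mathcal B_\infty n_{f_a}=\Big(\lambda+\frac{h_1+\theta}6\Big)n_{f_a}.
\]
Now use \eqref{E:conj} at $t=\infty$, together with the identity $\frac{h_1+\theta}6-\frac1{2\kappa}=-\lambda_0$. The equation becomes
\begin{equation}\label{E:ode}
g_a''=\sigma^2g_a\qquad\text{on }[0,2\pi].
\end{equation}

\paragraph{Conclusion.}
We evaluate $g_a$ and $g_a'$ at the endpoints using \eqref{E:diag}, and then average over $y\in[0,2\pi]$. The averages of $\psi''/\psi'$ and $\psi'$ are $0$ and $1$ respectively. Therefore
\[
(g_a,g_a')(0)=(G,G')(a),\qquad(g_a,g_a')(2\pi)=(G,G')(a+2\pi).
\]
By \eqref{E:ode}, $g_a'+\sigma g_a$ is a multiple of $e^{\sigma v}$. Hence
\[
(G'+\sigma G)(a+2\pi)=e^{2\pi\sigma}(G'+\sigma G)(a),\qquad a\ge a_0.
\]
Since $\sigma>0$ and $G'+\sigma G$ is bounded, it vanishes. So $G(a)$ is a multiple of $e^{-\sigma a}$ on $[a_0,\infty)$. On the other hand,
\begin{equation}\label{E:laplace}
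\int_0^\infty p_t(a)\,e^{-(\lambda-\lambda_0)t}\,\d t=\frac{e^{-\sigma|a|}}{\kappa\sigma}.
\end{equation}
Thus, for some $K(\lambda)$, the measures $\nu(e^{-\lambda\ell};\,t\in\d t)$ and $K(\lambda)Z(t)e^{-\lambda t}\,\d t$ give the same integral to $e^{\lambda_0t}p_t(a)/Z(t)$ for every $a\ge a_0$. These integrals are Laplace transforms in the variable $1/t$, so the two measures are equal.

Consequently, for every bounded interval $I\subset(0,\infty)$, the finite measure $\nu(\ell-t\in\cdot\,,\ t\in I)/\int_IZ$ has Laplace transform $K$ on $[2,\infty)$. It therefore does not depend on $I$. It is not zero because $\nu\ne0$, and we call it $\kk'\rho$. \qed

\subsection{Proofs of Theorems \ref{T:nu} and \ref{T:X}}

\begin{proof}[Proof of Theorem \ref{T:nu}]
By Corollary \ref{C:palm} and Proposition \ref{P:product}, the variables $t$ and $\ell-t$ of $\Cc_1$ are independent, with laws $\kk'Z(t)q(t)\,\d t$ and $\rho$. By (K3), the Laplace transform of $\rho$ is then $T$. Also by (K3), for $\lambda>\lambda_0$ the Laplace transform of $\kk'Zq$ is
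\[
\frac{S(\lambda)}{T(\lambda)}=\frac{2K_0}{\kappa\sigma}\,\frac{\sinh(\pi\kappa\sigma/2)}{\cosh(2\pi\sigma)}
=\frac{2K_0}{\kappa\sigma}\sum_{k\in\Z}(-1)^ke^{-2\pi\sigma|\delta+2k|},
\qquad K_0=\frac{\delta\cos(4\pi\delta/\kappa)}{\sin(\pi\delta)}.
\]
Inverting with \eqref{E:laplace} gives, for almost every $t$,
\[
\kk'Z(t)q(t)=\frac{2K_0}{\sqrt{2\pi\kappa t}}\,e^{\lambda_0t-\pi^2\lambda_0/t}\sum_{k\in\Z}(-1)^ke^{-8\pi^2k(k+\delta)/(\kappa t)}.
\]
The modular identity $e^{-t/12}P(t)=\sqrt{\pi/t}\,e^{-\pi^2/(12t)}P(\pi^2/t)$ yields
\[
Z(t)=\pi^{1/2-\theta}\,t^{-1/2}\,e^{\lambda_0t-\pi^2\lambda_0/t}\,P(\pi^2/t)^{1-2\theta}.
\]
Hence $\kk'q(t)$ equals $\sqrt{2/\kappa}\,\pi^{\theta-1}K_0=\kk$ times the right side of \eqref{E:q}. This holds for every $t$, because $q$ is monotone and the right side is continuous. Both sides of \eqref{E:q} tend to $1$ as $t\to0$, the left side by Corollary \ref{C:palm}. So $\kk'=\kk$.
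\end{proof}

\begin{proof}[Proof of Theorem \ref{T:X}]
By Theorem \ref{T:nu}, for every $\lambda>0$,
\[
W(\lambda):=\int e^{-\lambda\ell}\,\d\nu=\kk\,T(\lambda)\int_0^\infty Z(t)e^{-\lambda t}\,\d t<\infty.
\]
The clusters surrounding $0$ other than $\Cc_1$ are those that surround $0$ within $O(\Cc_1)$. Under $\M$, the event $\Cc=\Cc_1$ depends only on $\Cc$ and the loops outside $F$. By Lemma \ref{L:palm}, the loops in $O(\Cc_1)$ therefore form a loop soup, conditionally on $\Cc_1$. Conformal invariance, (K2) and (K3) give
\[
W(\lambda)=S(\lambda)+S(\lambda)\,\E[e^{-\lambda X}]\,W(\lambda).
\]
This rearranges to the stated formula.
\end{proof}

\section{One-arm event in the Brownian loop soup}\label{S:arm}

Let $\Pi(x)=\P(X(\Cc_1)>x)$ for $x\in\R$, and write $L=|\log r|$. Since $T$ is analytic at $0$, the measure $\rho$ has an exponential tail. We use this and Theorem \ref{T:nu} throughout the section.

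\subsection{Tail of the thickness}

\begin{proposition}\label{P:tail}
As $x\to\infty$, $\ \Pi(x)=C_\theta\big(x^{\theta-1}-\beta_\theta x^{2\theta-2}\big)+O(x^{\theta-2})$.
\end{proposition}

\begin{proof}
The function $B(\lambda)=\int_0^\infty(t^{-\theta}-Z(t))e^{-\lambda t}\,\d t$ is analytic for $\operatorname{Re}\lambda>-2$. By Theorem \ref{T:X}, $\E[e^{-\lambda X}]=Q(\lambda,\lambda^{1-\theta})$, where
\[
Q(\lambda,w)=\frac1{S(\lambda)}-\frac{w}{\kk\,T(\lambda)\big(\Gamma(1-\theta)-wB(\lambda)\big)}
\]
is analytic near $(0,0)$. Apply Lemma \ref{L:tauber} with $\alpha=1-\theta$, $c_1=1/(\kk\Gamma(1-\theta))$ and $c_2=c_1B(0)/\Gamma(1-\theta)$. The reflection formula gives $c_1/\Gamma(\theta)=C_\theta$, and $c_2/\Gamma(2\theta-1)=-C_\theta\beta_\theta$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:main} and \ref{T:uniform}}

\begin{lemma}\label{L:sandwich}
Let $U$ be simply connected with $R\D\subset U\subset\D$, and let $r<R$. Then
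\[
\int_{\{F\not\subset U,\ \ell\le L\}}\Pi(L-\ell)\,\d\nu\le\P(\partial U\lr r\partial\D)\le\int_{\{F\not\subset U\}}\Pi(L-2-\ell)\,\d\nu+C(r/R)^c.
\]
\end{lemma}

\begin{proof}
A cluster contained in $U$ is a cluster of $\Lc_U$, so its filling lies in $U$. Hence $\Cc\not\subset U$ if and only if $F(\Cc)\not\subset U$. If $\Cc$ surrounds $0$, the Schwarz lemma and Koebe's theorem give
\begin{equation}\label{E:koebe}
\tfrac14e^{-\ell-X}\le\operatorname{dist}(0,\Cc)\le e^{-\ell-X}.
\end{equation}
So a cluster with $F\not\subset U$ and $\ell\le L<\ell+X$ makes the crossing. By Corollary \ref{C:palm}, there is at most one such cluster, and their expected number is the stated lower bound.

Conversely, by (K4), a loop separates $r\overline\D$ from $R\partial\D$ outside an event of probability $C(r/R)^c$. A crossing cluster then contains this loop, and so surrounds $0$. It satisfies $F\not\subset U$, and $\ell+X>L-2$ by \eqref{E:koebe}. The expected number of such clusters is the integral in the upper bound.
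\end{proof}

With $a=|\log R|$, Lemma \ref{L:tame} gives
\begin{equation}\label{E:incl}
\{t<a\}\subset\{F\not\subset R\D\}\subset\{t<a+\log4\}.
\end{equation}
Since $\Sigma(U)=\nu(F\not\subset U)$, this proves \eqref{E:Sigma}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose $R$ with $R\D\subset U$. By \eqref{E:incl}, the restriction of $\nu$ to $\{F\not\subset U\}$ is a finite measure under which $\ell$ has an exponential tail. In Lemma \ref{L:sandwich}, the set $\{\ell>L/2\}$ thus contributes $O(e^{-cL})$. On $\{\ell\le L/2\}$, Proposition \ref{P:tail} shows that both integrands equal
\[
C_\theta\big(L^{\theta-1}-\beta_\theta L^{2\theta-2}\big)+O\big((1+\ell)L^{\theta-2}\big).
\]
Integrating gives the expansion.

It remains to see that $\Sigma(U)>0$. The set $\D\setminus U$ contains a non-degenerate continuum, which is not polar. If $\Sigma(U)$ were zero, Lemma \ref{L:sandwich} would bound the crossing probability by $Cr^c$, contradicting (K5).
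\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uniform}]
Fix $s>1$. Let $a$ be large and $L\ge sa$, so that $L-a\ge(1-1/s)L$. Constants may depend on $s$. We apply Lemma \ref{L:sandwich} with $U=R\D$ and use \eqref{E:incl}. The set where $\ell-t>(L-a)/2$ contributes $O(e^{-cL})$. Off this set, both integrands equal
\[
C_\theta(L-t)^{\theta-1}\Big(1+O(L^{\theta-1})+O\Big(\frac{1+\ell-t}L\Big)\Big).
\]
Recall that $\kk C_\theta=\sin(\pi\theta)/\pi$ and that $t^{-\theta}-Z(t)$ is integrable. Replacing $Z(t)$ by $t^{-\theta}$ and the range of $t$ by $(0,a)$ costs $O(L^{\theta-1})$. We obtain
\[
\P(R\partial\D\lr r\partial\D)=\big(1+O(L^{\theta-1})\big)\frac{\sin(\pi\theta)}\pi\int_0^at^{-\theta}(L-t)^{\theta-1}\,\d t+O(L^{\theta-1}).
\]
The main term is $f_\infty(L/a)$, which is at least $c(a/L)^{1-\theta}$. This proves the second claim.

For $a<L<sa$, monotonicity places both the probability and $f_\infty(L/a)$ between $f_\infty(s)-o(1)$ and $1$. Since $f_\infty(s)\to1$ as $s\to1$, the first claim follows.
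\end{proof}

\subsection{Proof of Theorem \ref{T:general}}

Scaling changes $L$ by an additive constant, so we may assume that $\overline\D\subset D\setminus A$. Let $\Lc'=\Lc_D\setminus\Lc_\D$, which is independent of $\Lc_\D$. For a cluster $\Cc$ of $\Lc_\D$ surrounding $0$, let $\Cc^+$ be the cluster of $\Lc_D$ that contains it. Let $\mathcal N=\Lc'\cup\Lc_{\D\setminus F}$. By Lemma \ref{L:palm}, this is the set of loops not contained in $F$.

We claim that, outside $F$, the set $\Cc^+$ coincides with the union of the clusters of $\mathcal N$ that meet $F$. Indeed, a loop of $\mathcal N$ that meets $F$ belongs to $\Lc'$, and it meets $\Cc$ by Lemma \ref{L:contact}. Conversely, take a chain of loops from a loop of $\mathcal N$ to $\Cc$, and stop it at the first loop that meets $F$. The stopped chain consists of loops of $\mathcal N$. This proves the claim.

By Lemma \ref{L:palm}, the conditional probability given $\Cc$ that $\overline{\Cc^+}$ meets $A$ is therefore a function $p_A(F)$ of $F$ alone. This event requires a loop of $\Lc'$ to meet $F\subset4e^{-t}\D$. So (K4) gives $p_A(F)\le C/(1+t)$, and
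\[
C_{D,A}:=C_\theta\int p_A\,\d\nu\le C\int_0^\infty\frac{t^{-\theta}}{1+t}\,\d t<\infty.
\]

Let $\mathsf p(r)$ be the probability in the theorem. We show that
\begin{equation}\label{E:gen}
\int_{\{\ell\le L\}}p_A\,\Pi(L-\ell)\,\d\nu\le\mathsf p(r)\le\int_{\{t<L/2+2\}}p_A\,\Pi(L-2-\ell)\,\d\nu+\frac CL.
\end{equation}
The lower bound is proved as in Lemma \ref{L:sandwich}. For the upper bound, (K4) shows that outside an event of probability $C/L$, no loop of $\Lc'$ meets $\sqrt r\,\overline\D$ and some loop separates $r\overline\D$ from $\sqrt r\,\partial\D$. Suppose that this holds and that a cluster of $\Lc_D$ realises the event in the theorem. That cluster contains a cluster $\Cc$ of $\Lc_\D$ that meets $r\D$. Since $\overline\Cc\cap A=\varnothing$, some loop of $\Lc'$ meets $\Cc$. Hence $\Cc$ leaves $\sqrt r\,\D$ and surrounds $0$. It satisfies $t<L/2+2$ and $\ell+X>L-2$, and $\overline{\Cc^+}$ meets $A$. Taking the expected number of such clusters proves \eqref{E:gen}.

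We may restrict both integrals in \eqref{E:gen} to $\Omega=\{t<L/2+2,\ \ell-t\le L/4\}$. This decreases the lower bound and changes the upper bound by $O(e^{-cL})$. On $\Omega$, both values of $\Pi$ equal
\[
C_\theta L^{\theta-1}+O\big(L^{2\theta-2}+(1+\ell)L^{\theta-2}\big).
\]
Moreover,
\[
\int_\Omega(1+\ell)\,p_A\,\d\nu=O(L^{1-\theta}),\qquad\int_{\Omega^c}p_A\,\d\nu=O(L^{-\theta}).
\]
As $2\theta-2\le-1$, we conclude that $\mathsf p(r)=C_{D,A}L^{\theta-1}+O(1/L)$. If $A$ is polar, then $\mathsf p(r)=0$ and so $C_{D,A}=0$. Otherwise (K5) forces $C_{D,A}>0$. \qed

\appendix
\section{A Tauberian lemma}

\begin{lemma}\label{L:tauber}
Let $\alpha\in[1/2,1)$. Let $Q$ be analytic near $(0,0)$, with $Q(0,w)=1-c_1w-c_2w^2+O(w^3)$. Let $X\ge0$ satisfy $\E[e^{-\lambda X}]=Q(\lambda,\lambda^\alpha)$ for small $\lambda>0$. Then, with the convention $1/\Gamma(0)=0$,
\[
\P(X>x)=\frac{c_1x^{-\alpha}}{\Gamma(1-\alpha)}+\frac{c_2x^{-2\alpha}}{\Gamma(1-2\alpha)}+O(x^{-1-\alpha}).
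\]
\end{lemma}

\begin{proof}
Letting $\lambda\to0$ shows that $X<\infty$ almost surely. By analytic continuation and continuity, the identity extends to $\lambda=i\xi$ for real $\xi$ near $0$. Let $Y$ be independent of $X$, with a Schwartz density $\varphi$ that is positive on $[-1,1]$ and whose Fourier transform $\hat\varphi$ is supported in that neighbourhood of $0$. The density of $X+Y$ is
\[
f(x)=\frac1{2\pi}\int\hat\varphi(\xi)\,Q\big(i\xi,(i\xi)^\alpha\big)\,e^{i\xi x}\,\d\xi.
\]
For $\gamma\ge0$, the function $(i\xi)^\gamma$ is the Fourier transform of the distribution $x_+^{-\gamma-1}/\Gamma(-\gamma)$. Convolving with a Schwartz function shows that, for $\chi\in C_c^\infty(\R)$ and $x\to+\infty$,
\[
\frac1{2\pi}\int(i\xi)^\gamma\chi(\xi)\,e^{i\xi x}\,\d\xi=\frac{\chi(0)}{\Gamma(-\gamma)}x^{-\gamma-1}+O(x^{-\gamma-2}),
\]
with rapid decay if $\gamma$ is an integer.

Expand $Q(\lambda,w)$ in powers of $w$ up to $w^7$. The remainder is a $C^3$ function of $\xi$, since $8\alpha\ge4$, so it contributes $O(x^{-3})$. As $3\alpha\ge\alpha+1$, we obtain
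\[
f(x)=-\frac{c_1x^{-\alpha-1}}{\Gamma(-\alpha)}-\frac{c_2x^{-2\alpha-1}}{\Gamma(-2\alpha)}+O(x^{-\alpha-2}).
\]
Integration gives the stated expansion for $X+Y$. We also have $\P(|X-x|\le1)\le Cf(x)=O(x^{-1-\alpha})$. Hence
\[
|\P(X+Y>x)-\P(X>x)|\le\P(|Y|>x/2)+C\,\E[1+|Y|]\,x^{-1-\alpha}=O(x^{-1-\alpha}).\qedhere
\]
\end{proof}

\end{document}
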